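\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{slc}{Simple Loop Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\QF}{\mathit{QF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mtwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Representations which kill only filling curves]{Density of non-faithful representations of surface groups which kill only filling curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
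For every closed orientable surface of genus at least $2$ and every $k$, we find non-faithful, purely loxodromic representations into $\SL(2,\C)$ such that each nontrivial element of the kernel crosses each essential simple closed curve at least $k$ times. Their closure is exactly the complement of quasi-Fuchsian space. There are versions for $\SL(2,\R)$, for $\SU(2)$, and over the algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}

Gabai \cite{Gabai} showed that a homomorphism between closed orientable surface groups is either injective or kills an essential simple closed curve. The analogue for $3$--manifolds is Problem 3.96 of \cite{Kirby}.

\begin{slc}
A homomorphism from a closed orientable surface group to the fundamental group of an orientable $3$--manifold is injective provided it kills no essential simple closed curve.
\end{slc}

This is known for Seifert fibered and graph manifolds \cite{Hass,RW}, but not for hyperbolic ones. Minsky \cite[Question 5.3]{Minsky} asked whether the target could be replaced by $\PSL(2,\C)$. Cooper and Manning \cite{CM} showed that it cannot, with counterexamples in genus at least $3$, which have torsion-free image in genus at least $4$. Louder \cite{Louder} found purely loxodromic counterexamples in every genus at least $2$ which kill no curve with at most a given number of self-intersections. Further examples are due to Calegari \cite{Calegari}, to Button \cite{Button}, and, in $\SL(2,\R)$, to Mann \cite{Mann}.

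All of these representations already fail to be injective on a proper subsurface, and Louder shows that this is forced when the image splits over $\Z$. We construct counterexamples which are injective on every proper subsurface, and we determine where in the representation variety they accumulate.

Throughout, $\Sigma$ is a closed orientable surface of genus $g\ge2$ and $\Gamma=\pi_1\Sigma$. Let $R=\Hom(\Gamma,\SL(2,\C))$, and let $\QF\subset R$ be the open set of quasi-Fuchsian representations. Call $\alpha\in\Gamma$ \emph{$k$--filling} if the geometric intersection number $i(\alpha,c)$ is at least $k$ for every essential simple closed curve $c$.

\begin{theorem}\label{main}
Let $k\ge1$, and consider the representations $\theta\in R$ such that
\begin{enumerate}
\item\label{c1} $\theta$ is not injective.
\item\label{c2} If $\alpha\ne1$ and $\theta(\alpha)=\pm I$, then $\alpha$ is $k$--filling.
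\item\label{c3} If $\theta(\alpha)\ne I$, then the trace of $\theta(\alpha)$ is not real.
\end{enumerate}
The closure of this set of representations is $R\setminus\QF$.
\end{theorem}

The set cannot accumulate anywhere else, since $\QF$ is open and consists of injective representations. By \eqref{c3} the image is torsion-free and purely loxodromic. Curves with a bounded number of self-intersections fall into finitely many topological types, so none of them is $k$--filling once $k$ is large. Thus Theorem \ref{main} contains the main theorem of \cite{CM} and Louder's result on $\SL(2,\C)$.

The same proof treats both real forms.

\begin{theorem}\label{real}
Let $k\ge1$, and let $G$ be $\SL(2,\R)$ or $\SU(2)$. Every $\rho\in\Hom(\Gamma,G)$ which is not Fuchsian is a limit of representations $\theta\in\Hom(\Gamma,G)$ which satisfy \eqref{c1} and \eqref{c2}, and for which every $\theta(\alpha)\ne I$ has transcendental trace.
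\end{theorem}

These two theorems are proved by choosing generic points. The holonomy of a closed hyperbolic $3$--manifold, by contrast, is defined over a number field. With a weaker condition on the kernel we can meet this requirement too.

\begin{theorem}\label{arith}
Let $k\ge0$. Every $\rho\in R\setminus\QF$ is a limit of non-injective representations whose matrix entries are algebraic integers, whose image is torsion-free, and which kill no essential curve with at most $k$ self-intersections.
\end{theorem}

The image of such a representation is discrete in a finite product of copies of $\SL(2,\R)$ and $\SL(2,\C)$. We have not been able to obtain discreteness in a single copy of $\SL(2,\C)$, and this paper does not settle the Simple Loop Conjecture.

As in \cite{CM}, the examples lie on an irreducible hypersurface. Write $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod[a_j,b_j]\rangle$. Let $r$ be the map onto the free group $\langle a,b\rangle$ which sends $a_1$ to $a$, sends $a_2$ to $b$, and kills the other generators. A pair $\gamma,\delta\in\Gamma$ is \emph{admissible} if $r(\gamma)=a$ and $r(\delta)=b$. For $w\in\Gamma$ put $t_w(\rho)=\tr\rho(w)$, and let $R^*\subset R$ be the set of irreducible representations. Define polynomials by $S_0=0$, $S_1=1$ and $S_{n+1}(x)=xS_n(x)-S_{n-1}(x)$. Given an admissible pair, set
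\begin{align*}
f_n&=t_{\gamma\delta^2}\,S_n(t_\gamma)+S_{n-1}(t_\gamma),\\
V_n&=\{\rho\in R^*\mid f_n(\rho)=0\},\\
K_n&=\{w\in\Gamma\mid\rho(w)=I\text{ for all }\rho\in V_n\}.
\end{align*}
We say that a statement holds for \emph{sufficiently divisible} $n$ if it holds for $n=m!$ whenever $m$ is large enough.

\begin{theorem}\label{tech}
Let $\gamma,\delta$ be admissible. For sufficiently divisible $n$:
\begin{enumerate}
\item[(a)] $V_n$ is an irreducible hypersurface in $R^*$, and $K_n\ne\{1\}$.
\item[(b)] If $t_w$ is constant on $V_n$, then $w\in K_n$.
\item[(c)] If $1\ne w\in K_n$, then for every essential simple closed curve $c$,
\[ i(w,c)\ \ge\ i(\gamma\delta^2,c)+(n-1)\,i(\gamma,c). \]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{dense}
Let $G$ be $\SL(2,\C)$, $\SL(2,\R)$ or $\SU(2)$, and let $k\ge1$. Let $W$ be an open subset of $\Hom(\Gamma,G)$ not contained in $\QF$. There is an admissible pair, with $\gamma\delta^2$ $k$--filling, such that $V_n$ meets $W$ for sufficiently divisible $n$. If $G\ne\SL(2,\C)$, then moreover $V_n\cap W$ lies in no countable union of proper subvarieties of $V_n$.
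\end{proposition}

Theorems \ref{main} and \ref{real} follow at once. Given $W$ and $k$, take $\gamma,\delta$ and $n$ as above. By (a), no point of $V_n$ is injective, and by (c), every nontrivial element of $K_n$ is $k$--filling. If $w\notin K_n$ then $t_w$ is non-constant on $V_n$ by (b), so it is an open map on the smooth part of $V_n$. Hence it is real only on a closed nowhere dense subset of $V_n$. When $G=\SL(2,\C)$, Baire's theorem gives $\theta\in V_n\cap W$ with $t_w(\theta)\notin\R$ for all $w\notin K_n$. For the real forms, choose $\theta\in V_n\cap W$ outside the countably many proper subvarieties $\{t_w=\kappa\}$ with $w\notin K_n$ and $\kappa$ algebraic. In either case $\theta(w)=\pm I$ only for $w\in K_n$, and $\theta$ has the required properties.

The plan of finding an irreducible hypersurface of non-faithful representations, and then avoiding real traces on it, is Cooper and Manning's. Their hypersurface carries a solvable subgroup, which creates parabolics. Ours comes from the symmetry which reverses words in two generators, and this lets it contain many unitary points. That symmetry underlies Riley's description of representations of two-bridge knot groups \cite{Riley}, and was used to produce dense sets of relations in cone tori by Kim, Koberda, Lee, Ohshika and Tan \cite{KKLOT}. Density of non-faithful representations, with no control of the kernel, goes back to Sullivan \cite{Sullivan}; see also Funar--Wolff \cite{FW} and Glutsyuk \cite{Glutsyuk}.

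\subsection{Conventions and outline}
Topological terms refer to the classical topology unless we say otherwise. We use the following known facts.
\begin{enumerate}
\item[(F1)] $R$ is an irreducible variety of dimension $6g-3$ \cite{RBC}. The Zariski open subset $R^*$ is smooth, because the map $\prod[A_j,B_j]$ is a submersion at irreducible representations \cite{Goldman}.
\item[(F2)] If all representations near $\rho$ are injective as maps to $\PSL(2,\C)$, then $\rho$ is quasi-Fuchsian \cite[Theorem A]{Sullivan}.
\item[(F3)] A limit of quasi-Fuchsian representations is discrete and faithful \cite{Jorgensen}.
\item[(F4)] Faithful representations are dense in $\Hom(\Gamma,\PSL(2,\R))$ \cite{DK}.
\item[(F5)] A dominant morphism of smooth irreducible complex varieties restricts, over some nonempty Zariski open subset of the target, to a submersion which is a locally trivial topological fibration. This is generic smoothness together with \cite[Corollaire 5.1]{Verdier}.
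\end{enumerate}
By (F1), for $w\ne1$ the function $t_w$ is non-constant on every nonempty open subset of $R^*$: compare the trivial representation with a Fuchsian one. We put $N=\ker r$.

Section \ref{s:relation} gives the relation which holds on $V_n$, and Section \ref{s:irred} proves that $V_n$ is irreducible. Part (b) of Theorem \ref{tech} is proved in Section \ref{s:traces}, and part (c) in Section \ref{s:twist}. Section \ref{s:dense} proves Proposition \ref{dense}, and Section \ref{s:arith} proves Theorem \ref{arith}.

\section{A relation of codimension one}\label{s:relation}

Put $F_n(x,u)=uS_n(x)+S_{n-1}(x)$, so that $f_n=F_n(t_\gamma,t_{\gamma\delta^2})$.

\begin{lemma}\label{identity}
For all $A,B\in\SL(2,\C)$,
\[ A^nB^2AB-BAB^2A^n=F_n(\tr A,\tr AB^2)\,(AB-BA). \]
\end{lemma}

\begin{proof}
Let $x,y,z$ be the traces of $A,B,AB$. The Cayley--Hamilton theorem gives
\[ B^2AB=yBAB-AB,\qquad BAB^2=yBAB-BA,\qquad BAB=zB-A^{-1}, \]
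and $A^n=S_n(x)A-S_{n-1}(x)I$. The left side of the identity is therefore
\[ yz(A^nB-BA^n)-(A^{n+1}B-BA^{n+1})=\bigl(yzS_n(x)-S_{n+1}(x)\bigr)(AB-BA). \]
Since $\tr AB^2=yz-x$, the scalar on the right is $F_n(x,\tr AB^2)$.
\end{proof}

Consequently $K_n$ contains $\gamma^n\delta^2\gamma\delta\gamma^{-n}\delta^{-2}\gamma^{-1}\delta^{-1}$. This element is nontrivial, because its image under $r$ is a nonempty reduced word.

If $x=\lambda+\lambda^{-1}$ then $(\lambda-\lambda^{-1})S_n(x)=\lambda^n-\lambda^{-n}$. Hence
\begin{align}
(\lambda-\lambda^{-1})F_n(x,u)&=\lambda^n(u+\lambda^{-1})-\lambda^{-n}(u+\lambda),\label{lambda}\\
F_n(2\cos(j\pi/n),u)&=(-1)^{j+1}\qquad(0<j<n).\label{sign}
\end{align}
Let $T_n\subset\C^2$ be the zero set of $F_n$. As $S_n$ and $S_{n-1}$ have no common root, $T_n$ is the graph of $-S_{n-1}/S_n$ over $\{S_n\ne0\}$. It is a smooth irreducible curve on which $\partial F_n/\partial u\ne0$.

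\begin{lemma}\label{avoid}
A given point of $\C^2$ lies outside $T_n$ for sufficiently divisible $n$.
\end{lemma}

\begin{proof}
Let the point be $(\lambda+\lambda^{-1},u)$. If $\lambda=\pm1$, the equation of $T_n$ reads $un\pm(n-1)=0$, which holds for at most one $n$. If $\lambda$ is not a root of unity, then \eqref{lambda} vanishes for at most one $n$. If $\lambda\ne\pm1$ and $\lambda^n=1$, then \eqref{lambda} gives $F_n=-1$.
\end{proof}

\section{Irreducibility}\label{s:irred}

The next proposition completes the proof of Theorem \ref{tech}(a).

\begin{proposition}\label{irred}
For sufficiently divisible $n$, the set $V_n$ is an irreducible hypersurface, and $df_n\ne0$ on a nonempty Zariski open subset of $V_n$.
\end{proposition}

\begin{proof}
Let $\Phi=(t_\gamma,t_{\gamma\delta^2})\colon R^*\to\C^2$, so that $V_n=\Phi^{-1}(T_n)$. Let $\sigma(x,u)$ be the composition of $r$ with the representation
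\[ a\mapsto\Mtwo{x}{-1}{1}{0},\qquad b\mapsto\Mtwo{1}{(u-x)/2}{0}{1}. \]
If $u\ne x$, then $\sigma(x,u)$ is irreducible and $\Phi(\sigma(x,u))=(x,u)$. In particular $V_n$ is a nonempty proper subset of $R^*$, of pure codimension one.

By (F5) there is a nonempty Zariski open set $U\subset\{u\ne x\}$ over which $\Phi$ is a submersion and a locally trivial fibration. The total space $\Phi^{-1}(U)$ is connected by (F1). The section $\sigma$ shows that $\pi_1\Phi^{-1}(U)\to\pi_1U$ is onto. By the homotopy exact sequence, the fibers are connected.

Let $E_1,\dots,E_s$ be the irreducible components of $R^*\setminus\Phi^{-1}(U)$, and choose points $p_j\in\Phi(E_j)$. By Lemma \ref{avoid} we may assume that $T_n$ contains no $p_j$. A component of $V_n$ missing $\Phi^{-1}(U)$ would equal some $E_j$, since it has codimension one, and then $p_j$ would lie on $T_n$. So $\Phi^{-1}(T_n\cap U)$ is dense in $V_n$. This set is a manifold which fibers over the connected curve $T_n\cap U$ with connected fibers. It is therefore smooth and connected, hence irreducible. On it $df_n\ne0$, because $\Phi$ is a submersion there and $dF_n\ne0$ along $T_n$.
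\end{proof}

From now on $n\ge3$, and $n$ satisfies the conclusion of Proposition \ref{irred}.

\section{Unitary points and constant traces}\label{s:traces}

Let $G$ be $\SL(2,\R)$ or $\SU(2)$, and put $R^*_G=R^*\cap\Hom(\Gamma,G)$. By (F1) this is a real analytic manifold of dimension $6g-3$. It is the fixed set of an antiholomorphic involution of $R^*$, so a subvariety of complex codimension $j$ meets it in a real analytic set of real codimension at least $j$.

\begin{lemma}\label{realpoints}
Suppose that $W\subset R^*_G$ is open and connected, and that $t_\gamma(W)$ contains both $2\cos(j\pi/n)$ and $2\cos((j+1)\pi/n)$ for some $0<j<n-1$. Then $V_n\cap W$ lies in no countable union of proper subvarieties of $V_n$.
\end{lemma}

\begin{proof}
The function $f_n$ is real on $W$, and takes both signs by \eqref{sign}. So its zero set $V_n\cap W$ disconnects $W$. A proper subvariety of the irreducible hypersurface $V_n$ meets $W$ in real codimension at least $2$. By general position, no subset of a countable union of such sets can disconnect $W$.
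\end{proof}

\begin{lemma}\label{constant}
If $t_w$ is constant on $V_n$, then its value is $2$.
\end{lemma}

\begin{proof}
Call the value $\kappa$. The trace of $r(w)$, evaluated on a pair $(A,B)$, is a polynomial $P$ in the traces $x,y,z$ of $A,B,AB$. Consider the surface $yzS_n(x)=S_{n+1}(x)$ in $\C^3$. It is irreducible, since its equation is linear in $y$ with coprime coefficients. Characters of irreducible pairs form a Zariski open subset of it, which is nonempty because of the section $\sigma$. Composing such a pair with $r$ gives a point of $V_n$. Thus $P=\kappa$ on the whole surface.

The character of the pair $A=\diag(\lambda,\lambda^{-1})$, $B=\diag(\nu,\nu^{-1})$ lies on the surface if
\[ \lambda\nu^2+(\lambda\nu^2)^{-1}=-S_{n-1}(x)/S_n(x). \]
As $\lambda\to e^{\pi i/n}$ the right side tends to infinity, so there are solutions with $\nu\to0$. For all of these, $\kappa=\lambda^l\nu^m+\lambda^{-l}\nu^{-m}$, where $l,m$ are the exponent sums of $r(w)$. Boundedness forces $m=0$. Independence of $\lambda$ then forces $l=0$, so $\kappa=2$.
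\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(b)]
Compose $r$ with the representations
\[ a\mapsto\diag(e^{i\phi},e^{-i\phi}),\qquad b\mapsto\Mtwo{0}{1}{-1}{0},\qquad 0<\phi<\pi. \]
This gives an arc in $R^*_{\SU(2)}$ along which $t_\gamma$ takes every value in $(-2,2)$. By Lemma \ref{realpoints}, the unitary points of $V_n$ are Zariski dense in $V_n$. If $t_w$ is constant on $V_n$, then it equals $2$ by Lemma \ref{constant}. A unitary matrix of trace $2$ is the identity. So $\rho(w)=I$ on a Zariski dense subset of $V_n$, and hence on all of $V_n$.
\end{proof}

\section{Twisting along simple closed curves}\label{s:twist}

Fix a Fuchsian representation $\rho_1\colon\Gamma\to\SL(2,\R)$. It gives $\Sigma$ a hyperbolic metric, and identifies points of $\partial\mathbb H^2$ with lines in $\C^2$. The following lemma describes the usual complex twist deformation. Similar computations of leading coefficients appear in \cite{Shalen,DK}.

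\begin{lemma}\label{twist}
Let $c$ be an essential simple closed curve. There is a holomorphic family $\rho_s\in R^*$, $s\in\C^*$, passing through $\rho_1$, such that for each $w\ne1$ the function $t_w(\rho_s)$ is a nonzero Laurent polynomial whose highest and lowest exponents are $\pm i(w,c)$.
\end{lemma}

\begin{proof}
Make $c$ geodesic. For an oriented lift $\ell\subset\mathbb H^2$, let $P_\ell$ be the projection of $\C^2$ whose image is the forward endpoint of $\ell$ and whose kernel is the backward endpoint. Put $D_\ell=sP_\ell+s^{-1}(I-P_\ell)$. Reversing $\ell$ inverts $D_\ell$.

For points $p,q$ on no lift, let $\ell_1,\dots,\ell_m$ be the lifts separating $p$ from $q$, taken in order and oriented with $p$ on the left. Put $D(p,q)=D_{\ell_1}\cdots D_{\ell_m}$. Then $D(p,q)D(q,q')=D(p,q')$, and $D$ is equivariant under $\rho_1$. Hence
\[ \rho_s(w)=D(p,wp)\,\rho_1(w) \]
is a representation, and changing $p$ only conjugates it. It agrees with $\rho_1$ on the stabilizer of the complementary region containing $p$. That group is non-elementary, so $\rho_s$ is irreducible.

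If $i(w,c)=0$, take $p$ in a region preserved by $w$. Then $t_w(\rho_s)$ is the nonzero constant $t_w(\rho_1)$. Otherwise take $p$ on the axis of $w$, so that $m=i(w,c)$ lifts separate $p$ from $wp$. The exponents of $t_w(\rho_s)$ lie in $[-m,m]$, and the coefficient of $s^m$ is $\tr(P_{\ell_1}\cdots P_{\ell_m}\rho_1(w))$. Write $P_{\ell_j}=v_j\otimes\xi_j$, with $v_j$ a vector and $\xi_j$ a covector. The coefficient becomes
\[ \xi_1(v_2)\cdots\xi_{m-1}(v_m)\,\xi_m(\rho_1(w)v_1). \]
No factor vanishes, because consecutive lifts among $\ell_1,\dots,\ell_m,w\ell_1$ have no common endpoint. The same argument applies to $s^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(c)]
Let $1\ne w\in K_n$, and put $d=i(\gamma\delta^2,c)+(n-1)i(\gamma,c)$. We may assume $d>0$. The function $t_w-2$ vanishes on $V_n$. By Proposition \ref{irred}, the quotient $(t_w-2)/f_n$ is holomorphic off a subvariety of codimension at least $2$ in the manifold $R^*$. It is therefore holomorphic on $R^*$. So $t_w(\rho_s)-2$ has at least as many zeros in $\C^*$ as $f_n(\rho_s)$, counted with multiplicity.

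The Laurent polynomial $t_w(\rho_s)-2$ is nonzero at $s=1$. By Lemma \ref{twist} it has at most $2i(w,c)$ zeros.

On the other hand, $f_n(\rho_s)$ has highest and lowest exponents $\pm d$. If $i(\gamma,c)>0$, this follows from Lemma \ref{twist} because $S_n$ has degree $n-1$ and $S_{n-1}$ has smaller degree. If $i(\gamma,c)=0$, then $t_\gamma(\rho_s)$ is a real constant of modulus greater than $2$, so it is not a root of $S_n$, and the claim follows again. Thus $f_n(\rho_s)$ has $2d$ zeros, and $i(w,c)\ge d$.
\end{proof}

To use this inequality we need a suitable $\delta$.

\begin{lemma}\label{filling}
Given $\gamma\in\Gamma$ and $k\ge1$, there is $\delta$ with $r(\delta)=b$ such that $\gamma\delta^2$ is $k$--filling.
\end{lemma}

\begin{proof}
Let $\eta$ be $1$--filling, with attracting and repelling fixed points $\eta^\pm$. Suppose that $g_j\in\Gamma$ converges to the constant map $\eta^+$, locally uniformly on $\partial\mathbb H^2\setminus\{\eta^-\}$. We claim that $g_j$ is $k$--filling for large $j$.

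The closed geodesic of $\eta$ cuts $\Sigma$ into discs, so every complete geodesic crosses it transversely. By compactness of the unit tangent bundle, there is $\epsilon>0$ such that every complete geodesic crosses it somewhere at angle at least $\epsilon$. Let $J$ be a segment of the axis of $\eta$ containing a full period in its interior. Then every geodesic segment close enough to $J$ crosses a lift of every closed geodesic. The fixed points of $g_j$ tend to $\eta^\pm$, and its translation length tends to infinity. So for large $j$, one period of its axis contains $k$ disjoint segments, each close to a translate of $J$. This proves the claim.

Take a $1$--filling element $\eta_0$, and $\beta\in N$ not commuting with it. Since $\beta$ fixes neither of $\eta_0^\pm$, the claim applies to $\eta_0$ and the elements $\eta_0^j\beta\eta_0^{-2j}\beta\eta_0^j$ of $N$. Hence $N$ contains a $1$--filling element $\eta$. Now put $\delta=a_2\eta^{2j}$, so that $\gamma\delta^2$ is conjugate to $\eta^j\gamma a_2\eta^{2j}a_2\eta^j$. No element of $\Gamma$ takes $\eta^+$ to $\eta^-$, so the claim applies to $\eta$ and this sequence.
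\end{proof}

\section{Density}\label{s:dense}

Let $G$ and $W$ be as in Proposition \ref{dense}. We first reduce to the case $W\subset R^*$. If $W$ contains an irreducible representation outside $\QF$, we just intersect $W$ with $R^*$. Otherwise $W$ contains a reducible representation, which by (F3) has a neighborhood missing $\QF$. It is then enough to know that irreducible representations are dense in $\Hom(\Gamma,G)$. This follows from (F1) for $\SL(2,\C)$ and from (F4) for $\SL(2,\R)$. A reducible representation into $\SU(2)$ is conjugate to a diagonal one. Perturb it among diagonal representations so that $a_1$ and $a_2$ have noncentral images, and then conjugate the images of $a_1,b_1$ by a generic element near $I$. The result is irreducible.

We will twice use the following remark. If a non-constant holomorphic function on a connected complex manifold takes a value in $(-2,2)$, then the set on which it does so lies in no proper analytic subset. Indeed that set disconnects a small ball.

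\begin{lemma}\label{elliptic}
There are $\gamma\in a_1N$ and $\rho\in W$ with $t_\gamma(\rho)\in(-2,2)$.
\end{lemma}

\begin{proof}
For $G=\SU(2)$ take $\gamma=a_1$, since $t_{a_1}$ is non-constant on $W$.

Suppose $G=\SL(2,\R)$. By (F3) and (F4), $W$ contains a representation which is faithful in $\PSL(2,\R)$ and not Fuchsian. Its image is indiscrete and not virtually solvable, so it is dense in $\PSL(2,\R)$. As $\PSL(2,\R)$ is simple, the image of the normal subgroup $N$ is also dense. Hence some element of $a_1N$ is elliptic.

Suppose $G=\SL(2,\C)$. By (F2), some $t_\eta$ with $\eta\ne1$ takes a value $\pm2$ on $W$. Since $t_\eta$ is an open map, there is $\rho_0\in W$ with $t_\eta(\rho_0)\in(-2,2)$. Choose $\beta\in N$ and $\alpha\in a_1N$, neither commuting with $\eta$. By the remark we may assume that $t_{[\eta,\beta]}$ and $t_{[\eta,\alpha]}$ differ from $2$ at $\rho_0$.

Take a small holomorphic disc in $W$ through $\rho_0$ on which $t_\eta$ is non-constant. On it, choose a holomorphically varying basis in which $\rho(\eta)=\diag(\lambda,\lambda^{-1})$. The off-diagonal entries of $\rho(\alpha)$ and $\rho(\beta)$ are then nowhere zero. The elements $\gamma_m=\eta^m\beta\eta^{-m}\alpha$ lie in $a_1N$, and
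\[ t_{\gamma_m}=h_+\lambda^{2m}+h_-\lambda^{-2m}+h_0, \]
where $h_\pm,h_0$ are holomorphic and independent of $m$, and $h_\pm$ are nowhere zero. This sequence is bounded at $\rho_0$ and tends to infinity wherever $|\lambda|\ne1$. So it is not a normal family, and by Montel's theorem it does not omit $(-2,2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Take $\gamma$ and $\rho$ from Lemma \ref{elliptic}, and $\delta$ from Lemma \ref{filling}.

Suppose $G$ is a real form. On a connected neighborhood of $\rho$ in $W$ the function $t_\gamma$ is non-constant, so its image contains a nondegenerate subinterval of $(-2,2)$. Lemma \ref{realpoints} then applies for sufficiently divisible $n$.

Suppose $G=\SL(2,\C)$. Near $\rho$ write $t_\gamma=\lambda+\lambda^{-1}$ with $\lambda$ holomorphic, and put $u=t_{\gamma\delta^2}$. The function $(u+\lambda)(u+\lambda^{-1})=u^2+t_\gamma u+1$ is not identically zero, because $\Phi$ is dominant. By the remark we may assume it is nonzero at $\rho$. Take a small disc through $\rho$ on which $\lambda$ is non-constant. There the functions
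\[ \lambda^{2n}\,\frac{u+\lambda^{-1}}{u+\lambda} \]
omit $0$ and $\infty$. They tend to $0$ where $|\lambda|<1$ and to $\infty$ where $|\lambda|>1$, so no subsequence is normal. By Montel's theorem, all but finitely many of them take the value $1$. By \eqref{lambda}, $V_n$ meets the disc for all large $n$.
\end{proof}

\section{Algebraic integers}\label{s:arith}

Baire's theorem cannot produce algebraic points. We replace it by a $p$--adic open condition which controls all curves of bounded self-intersection at once.

Fix $k\ge0$. Choose nontrivial $w_1,\dots,w_s\in\Gamma$ such that every nontrivial element represented by a curve with at most $k$ self-intersections is $\varphi(w_j)$ for some $j$ and some $\varphi\in\Aut(\Gamma)$. Put $h=\prod_j(t_{w_j}-2)$. A representation $\rho$ kills no such curve if $h(\rho\circ\varphi)\ne0$ for all $\varphi$.

\subsection{The cone at the trivial representation}
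For a traceless matrix $Z$ put $E(Z)=\sqrt{1-\det Z}\,I+Z$. This is a power series with coefficients in $\Z[1/2]$, and has determinant $1$. Given $X=(X_1,Y_1,\dots,X_g,Y_g)\in\mathfrak{sl}_2^{2g}$, let $\rho_X$ send $a_j$ to $E(X_j)$ and $b_j$ to $E(Y_j)$. We also view $X$ as a homomorphism $H_1(\Sigma)\to\mathfrak{sl}_2$.

For a word $w$, the traceless part of $\rho_X(w)$ is $X(w)$ plus terms of higher order. Hence $\tr\rho_X(w)=2-\det X(w)+\cdots$. The traceless part of $\rho_X(\prod[a_j,b_j])$ is $\mu(X)+\cdots$, where
\[ \mu(X)=\sum_j(X_jY_j-Y_jX_j). \]
Let $\mathcal J$ be the ideal generated by the entries of this traceless part, so that $\mathcal J$ defines $R$ near the trivial representation. Let $Q=\{\mu=0\}$. This is the quadratic cone of Goldman and Millson \cite{GM}; we need only the following elementary facts about it.

\begin{lemma}\label{cone}
Over an algebraically closed field of characteristic other than $2$, the entries of $\mu$ generate a prime ideal, and $d\mu$ has rank $3$ at a generic point of $Q$.
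\end{lemma}

\begin{proof}
By the trace form, the cokernel of $d\mu$ at $X$ is dual to the common centralizer of the $X_j$ and $Y_j$ in $\mathfrak{sl}_2$. This is zero unless all of them lie on one line, which happens on a set of dimension $2g+2\le6g-6$. Every component of $Q$ has dimension at least $6g-3$. So $Q$ is a complete intersection, smooth in codimension one, and hence normal. Being a cone, it is connected. It is therefore reduced and irreducible.
\end{proof}

Expand $h$ as a power series in $X$. It is not in the ideal generated by $\mathcal J$ in $\Q[[X]]$. Otherwise $h$ would vanish near the trivial representation, hence on all of $R$ by (F1), whereas $h(\rho_1)\ne0$. If the lowest homogeneous part of $h$ lies in the ideal of $Q$, we can raise its order by subtracting an element of that ideal of power series. By Krull's intersection theorem this process stops. Thus
\begin{equation}\label{leading}
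h\equiv H+(\text{terms of degree}>e)\pmod{\mathcal J},
\end{equation}
where $H$ is homogeneous of degree $e$ and does not vanish identically on $Q$. Only finitely many primes occur in denominators. So for all large $p$, the congruence \eqref{leading} holds over $\Z_p$, and $H$ does not vanish identically on $Q(\overline{\mathbb F}_p)$.

\subsection{A $p$--adic certificate}

\begin{lemma}\label{padic}
Let $\gamma,\delta$ be admissible. For sufficiently divisible $n$ there are a prime $p$, a finite Galois extension $L/\Q_p$ containing $\sqrt2$, and a nonempty Galois-invariant open set $\Omega$ of smooth points of $V_n(L)$ with the following property. Each $\rho\in\Omega$ has integral entries and torsion-free image, and kills no essential curve with at most $k$ self-intersections.
\end{lemma}

\begin{proof}
Let $n=m!$, and let $p$ be a prime factor of $3n-1$. Then $p>m$, so we may assume that $p\ge5$ and that $p$ is large in the sense above. Since $S_n(2)=n$,
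\[ f_n=(3n-1)-q(X)+\cdots,\qquad q(X)=n\det X(\gamma\delta^2)+c_n\det X(\gamma), \]
for some integer $c_n$. At a point of $Q$ whose only nonzero component is $X_2$, we have $q=4n\det X_2$. So $q$ does not vanish identically on $Q(\overline{\mathbb F}_p)$.

The group $\Aut(\Gamma)$ preserves the intersection form up to sign. It therefore acts on $Q(\overline{\mathbb F}_p)$ by $X\mapsto X\circ\varphi_*$, and this action factors through a finite group. By Lemma \ref{cone} there is a point $\overline X\in Q(\overline{\mathbb F}_p)$ such that
\begin{enumerate}
\item[(i)] $H(\overline X\circ\varphi_*)\ne0$ for all $\varphi\in\Aut(\Gamma)$;
\item[(ii)] $d\mu$ has rank $3$ at $\overline X$, and the components of $\overline X$ have no common eigenvector;
\item[(iii)] $q(\overline X)\ne0$.
\end{enumerate}
Indeed these are finitely many nonempty Zariski open conditions on an irreducible variety. After scaling, $q(\overline X)=1$.

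Put $\varpi=\sqrt{3n-1}$, so that $|\varpi|\le|p|^{1/2}$. Let $L$ be a finite Galois extension of $\Q_p$ which contains $\varpi$ and $\sqrt2$, and whose residue field contains the coordinates of $\overline X$. Substitute $\varpi X$ for $X$ in the three equations defining $R$ and in $f_n=0$, and divide by $\varpi^2$. We obtain four power series, convergent for integral $X$, whose reductions define $\mu=0$ and $q=1$. The Jacobian has rank $4$ at $\overline X$, because the radial vector lies in $\ker d\mu$ and not in $\ker dq$. By Hensel's lemma, $\overline X$ lifts to a solution $X$ over the integers of $L$.

The representations $\rho=\rho_{\varpi X}$ arising from all such lifts are irreducible by (ii). They form a nonempty open set of smooth points of $V_n(L)$. For $\varphi\in\Aut(\Gamma)$ we have $\rho\circ\varphi=\rho_{\varpi X'}$, where $X'$ reduces to $\overline X\circ\varphi_*$. By \eqref{leading} and (i), $h(\rho\circ\varphi)$ is $\varpi^e$ times a unit, and so is nonzero. The image of $\rho$ is congruent to $I$ modulo $\varpi$. It is torsion-free because $|\varpi|<|p|^{1/(p-1)}$. These properties are Galois-invariant, so we may take for $\Omega$ the union of the Galois conjugates of this open set.
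\end{proof}

\subsection{From local to global}
We use a theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}. Let $\mathcal O$ be a ring of $S$--integers in a number field $K$. Let $\mathcal V$ be an integral affine scheme of finite type over $\mathcal O$ which surjects onto $\operatorname{Spec}\mathcal O$ and has geometrically irreducible generic fiber. Let $T$ be a finite set of places of $K$, none of them a prime of $\mathcal O$. Suppose that some place of $K$ is neither in $T$ nor a prime of $\mathcal O$. For each $v\in T$, let $L_v/K_v$ be a finite Galois extension, and let $\Omega_v$ be a nonempty Galois-invariant open set of smooth points of $\mathcal V(L_v)$. Then $\mathcal V$ has a point with coordinates integral over $\mathcal O$, all of whose conjugates over $K$ lie in $\Omega_v$, for each $v\in T$.

\begin{proof}[Proof of Theorem \ref{arith}]
Let $W\subset R$ be an open set not contained in $\QF$. Choose $\gamma,\delta$ and a large $n$ so that $V_n$ is irreducible, $V_n$ meets $W$, and Lemma \ref{padic} applies. Let $K=\Q(\sqrt2)$, and let $\mathcal O$ be its ring of integers with $p$ inverted. Let $\mathcal V$ be the Zariski closure of $V_n$ in the affine space of matrix entries over $\mathcal O$.

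To see that $\mathcal V$ surjects onto $\operatorname{Spec}\mathcal O$, we exhibit a point of $V_n$ whose entries are algebraic integers. Let $\zeta=e^{\pi i/(n-1)}$ and $x=\zeta+\zeta^{-1}$, and put
\[ A=\Mtwo{x}{-1}{1}{0},\qquad B=\Mtwo{0}{\zeta}{-\zeta^{-1}}{1}. \]
Then $\tr AB^2=0$ and $S_{n-1}(x)=0$, while $\tr[A,B]=x^2-1\ne2$. So composing this pair with $r$ gives the required point.

Let $T$ consist of the places over $p$ and just one of the two real places of $K$. At the places over $p$ use $L$ and $\Omega$. At the real place use $L_v=\C$, and the set of smooth points of $V_n$ which lie in $W$ or in its complex conjugate. Moret-Bailly's theorem gives an algebraic point $\theta\in V_n$, which lies in $W$ after complex conjugation if necessary. Its entries are integral away from $p$. They are integral over $p$ as well, since $\Omega$ consists of integral points. It is not injective, because $K_n\ne\{1\}$. Finally, $\theta$ has the same kernel as any of its conjugates in $\Omega$. So its image is torsion-free, and it kills no essential curve with at most $k$ self-intersections.
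\end{proof}

\begin{thebibliography}{99}

\bibitem{Button} J.~O. Button. Groups possessing only indiscrete embeddings in $\mathrm{SL}(2,\mathbb C)$. \url{arXiv:1210.2691}.

\bibitem{Calegari} D. Calegari. Certifying incompressibility of non-injective surfaces with scl. \url{arXiv:1112.1791}.

\bibitem{CM} D. Cooper and J.~F. Manning. Non-faithful representations of surface groups into $\mathrm{SL}(2,\mathbb C)$ which kill no simple closed curve. {\em Geom. Dedicata}, 177:165--187, 2015.

\bibitem{DK} J. DeBlois and R.~P. Kent IV. Surface groups are frequently faithful. {\em Duke Math. J.}, 131:351--362, 2006.

\bibitem{FW} L. Funar and M. Wolff. Non-injective representations of a closed surface group into $\mathrm{PSL}(2,\mathbb R)$. \url{arXiv:math/0502585}.

\bibitem{Gabai} D. Gabai. The simple loop conjecture. {\em J. Differential Geom.}, 21:143--149, 1985.

\bibitem{Glutsyuk} A. Glutsyuk. Instability of nondiscrete free subgroups in Lie groups. {\em Transform. Groups}, 16:413--479, 2011.

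\bibitem{Goldman} W.~M. Goldman. The symplectic nature of fundamental groups of surfaces. {\em Adv. in Math.}, 54:200--225, 1984.

\bibitem{GM} W.~M. Goldman and J.~J. Millson. The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. {\em Publ. Math. IH\'ES}, 67:43--96, 1988.

\bibitem{Hass} J. Hass. Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for Seifert fibered spaces. {\em Proc. Amer. Math. Soc.}, 99:383--388, 1987.

\bibitem{Jorgensen} T. J{\o}rgensen. On discrete groups of M\"obius transformations. {\em Amer. J. Math.}, 98:739--749, 1976.

\bibitem{KKLOT} S.-h. Kim, T. Koberda, J. Lee, K. Ohshika, and S.~P. Tan, with an appendix by X. Gao. Shapes of hyperbolic triangles and once-punctured torus groups. \url{arXiv:2006.02621}.

\bibitem{Kirby} R. Kirby, editor. Problems in low-dimensional topology. In {\em Geometric topology (Athens, GA, 1993)}, pages 35--473. Amer. Math. Soc., 1997.

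\bibitem{Louder} L. Louder. Simple loop conjecture for limit groups. \url{arXiv:1106.1350}.

\bibitem{Mann} K. Mann. A counterexample to the simple loop conjecture for $\mathrm{PSL}(2,\mathbb R)$. \url{arXiv:1210.3203}.

\bibitem{Minsky} Y.~N. Minsky. Short geodesics and end invariants. {\em RIMS K\^oky\^uroku}, 1153:1--19, 2000.

\bibitem{MB} L. Moret-Bailly. Groupes de Picard et probl\`emes de Skolem II. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:181--194, 1989.

\bibitem{RBC} A.~S. Rapinchuk, V.~V. Benyash-Krivetz, and V.~I. Chernousov. Representation varieties of the fundamental groups of compact orientable surfaces. {\em Israel J. Math.}, 93:29--71, 1996.

\bibitem{Riley} R. Riley. Nonabelian representations of $2$-bridge knot groups. {\em Quart. J. Math. Oxford (2)}, 35:191--208, 1984.

\bibitem{RW} J.~H. Rubinstein and S. Wang. $\pi_1$-injective surfaces in graph manifolds. {\em Comment. Math. Helv.}, 73:499--515, 1998.

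\bibitem{Shalen} P.~B. Shalen. Linear representations of certain amalgamated products. {\em J. Pure Appl. Algebra}, 15:187--197, 1979.

\bibitem{Sullivan} D. Sullivan. Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups. {\em Acta Math.}, 155:243--260, 1985.

\bibitem{Verdier} J.-L. Verdier. Stratifications de Whitney et th\'eor\`eme de Bertini--Sard. {\em Invent. Math.}, 36:295--312, 1976.

\end{thebibliography}

\end{document}
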